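# Hunting a rabbit on a tree is NP-hard, even for two hunters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every fixed k ≥ 2 it is NP-hard to decide whether k hunters can catch an invisible rabbit on a given tree. The same holds for every fixed k ≥ 3 if the rabbit may stand still, that is, for the inspection number (also called the firefighter number or radius-1 blind cop-width). Both thresholds are best possible unless P = NP. Earlier hardness results for these parameters needed an unbounded number of pursuers and graphs of unbounded treewidth.

## 1. Introduction

Graphs are finite, simple and undirected, and have no isolated vertices. For R ⊆ V(G), let N(R) be the set of all vertices with a neighbour in R.

In the *Hunters and Rabbit* game, the hunters shoot at a set W_t of at most k vertices in round t. An invisible rabbit must move along an edge between shots. Its possible positions are

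R_0 = V(G), R_t = N(R_{t−1}) ∖ W_t.

The *hunting number* h(G) is the least k for which the hunters can make some R_t empty.

If the rabbit may also stand still, the recurrence is R_t = (R_{t−1} ∪ N(R_{t−1})) ∖ W_t. The resulting parameter in(G) is the *inspection number* of Bernshteyn and Lee [6]. It equals the firefighter number of [2] and the radius-1 blind cop-width of Buffière, Campbell, Hendrey and Oum [8].

### Previous results

The question of the complexity of h goes back to Abramovskaya, Fomin, Golovach and Pilipczuk [1]. The following was known.

* Graphs with h(G) ≤ 1 can be recognised in polynomial time, by the characterisation of Britnell and Wildon [7] and Haslegrave [12]. So can graphs with in(G) ≤ 2, which are the forests of caterpillars [2].
* Ben-Ameur, Gahlawat and Maddaloni [3] proved that computing h is NP-hard, even when h(G) = O(|V(G)|^ε). Althoetmar, Schade and Schürenberg [2] proved that computing the inspection number is NP-hard.
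* Ben-Ameur and Maddaloni [5] recently proved that both decision problems are PSPACE-complete when k is part of the input.

All these reductions use unbounded k and large complete bipartite subgraphs. For fixed k, or for trees, hardness was known only for different games: on directed graphs [4, 5], or with a prescribed time limit [2].

Dissaux, Fioravantes, Gahlawat and Nisse [9] gave a polynomial algorithm for a monotone variant of h on trees, and posed the complexity of h itself on trees as an open problem. Althoetmar, Schade and Schürenberg [2, Section 8] asked for a compact characterisation of the graphs of inspection number three, or of any larger fixed value. They also suggested a route to showing that the problem is in coNP when k or the treewidth is bounded.

### New results

**Theorem 1.**

* **(a)** For every fixed k ≥ 2, it is NP-hard to decide whether a given tree T satisfies h(T) ≤ k. For k = 2 this holds for trees of pathwidth at most 5.
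* **(b)** For every fixed k ≥ 3, it is NP-hard to decide whether a given tree T satisfies in(T) ≤ k. For k = 3 this holds for trees of pathwidth at most 3.

Assuming P ≠ NP, this determines for every k whether these problems are solvable in polynomial time, both on trees and on general graphs. It also rules out polynomial-time approximation of h on trees within any factor below 3/2. Assuming NP ≠ coNP, the graphs with in(G) ≤ 3 have no characterisation by obstructions verifiable in polynomial time, even among trees. By contrast, against a rabbit of unbounded speed the corresponding parameter is pathwidth plus one [13], which can be computed in linear time on trees [10].

### Method

We use two mechanisms from [8]. The first is that a long path, cleaned in advance, frees a pursuer for as long as contamination needs to travel back along it [8, Sections 5.1 and 6]. The second is a counting principle: contamination grows by the size of its boundary and shrinks by at most the number of shots [8, Section 4.1]. Both have earlier forms, for example in [6]. We localise the counting principle to a subtree and a time interval. It then matches the first mechanism up to an additive constant, which is precise enough to encode numbers. We also use a timed version of Parsons' three-branch argument [14].

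The new gadget is a ratchet. The pursuers must clean several stars, called *jobs*. During a job of size a, contamination advances about a steps along a separate path. Between jobs it can be pushed back, but only as far as the last *tooth* it has passed. Teeth are present everywhere except in a few short gaps. To keep the far end of the path clean, the pursuers must finish a job near the far end of every gap. This forces them to solve 3-Partition.

## 2. The mixed game and the construction

To treat both games together, we also allow shots at edges.

A *schedule* on a tree T is a sequence of sets W_t ⊆ V(T) ∪ E(T), whose elements are called *shots*. Round t takes place between times t−1 and t. In this round a rabbit at v chooses an edge e containing v, and then an end w of e, possibly w = v. It moves to w, and it survives if neither e nor w is in W_t.

Let U be a subtree, A ⊆ V(U), and s a time. In the *process* (U, A, s), a vertex is *dirty* at time t ≥ s if a rabbit placed in A at time s can be there alive at time t, using only edges of U. Other vertices are *clean*. The process *dies* at the first time when no vertex is dirty. The schedule *clears* T if the *global process* (T, V(T), 0) dies. With vertex shots only, this is the inspection game.

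We will use the following monotonicity without comment. Suppose U′ ⊆ U, and A′ ⊆ V(U′) is dirty at time s′ in some process on U. Then whatever is dirty in (U′, A′, s′) is dirty at the same time in that process.

An instance of **3-Partition** consists of positive integers B, w_1, …, w_n, where n = 3m, Σ w_i = mB and B/4 < w_i < B/2. It asks for a partition of the items into m groups, each of sum B. The problem is NP-hard even when the numbers are written in unary [11]. We assume m ≥ 2.

**Proposition 2.** From such an instance one can construct in polynomial time a tree T with the following properties.

* **(Y)** If the partition exists, then T can be cleared with at most three vertex shots and no edge shots per round. It can also be cleared with at most two vertex shots and one edge shot per round.
* **(N)** If T can be cleared with at most three shots of any kind per round, then the partition exists.

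### The tree

For a tree U, let U° be its set of vertices of degree at least two in U. To *hang a b-star* at v is to add a star with b leaves and join its centre to v. Put

g = 20n + 3, a_i = 2g·w_i, β = 2gB, d = β − g,

L = md + g + 3, M = L + n + 21, Λ = L(4M + 5).

For 1 ≤ j ≤ m−1, the j-th *gap* is

G_j = {jd + 2, …, jd + g + 1}.

Since d > g, the gaps are disjoint, and jd + 1 lies in no gap. The map i ↦ L − i exchanges G_j and G_{m−j}.

The tree T is built as follows.

1. Take a path p_0 p_1 … p_L, the *spine*. Hang five H-stars at each of p_0 and p_L, where H is fixed below. For each 0 < i < L outside the gaps, hang four M-stars, the *teeth*, at p_i. Let T_i be the subtree formed by p_i and the stars hung at it.
2. Take a new vertex u. Hang at u two M-stars X and Y, with centres x and y. For each i ≤ n, hang at u an (a_i − 1)-star S_i, called a *job*. Call the resulting tree J.
3. Join p_{L−1} to x by a path Q with Λ edges.

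The number |T°| does not depend on H ≥ 1. Set H = |T°| + 12. The tree has size polynomial in n and B.

## 3. Proof of (Y)

We describe both schedules at once. Let e be an edge at v. A *flexible shot at (v, e)* means a shot at v in the first schedule and a shot at e in the second. In either case v is clean after the round, provided that no edge at v other than e has a dirty end before the round. It suffices to use at most two vertex shots and one flexible shot per round.

To *guard* a vertex is to shoot it in every round. We use three operations.

* **Step from v to a neighbour w.** This requires v and all its neighbours other than w to be clean. Shoot w and make a flexible shot at (v, vw). After this round v and w are both clean.
* **Strip a clean star centre c.** Guard c, and make one flexible shot at each of its leaves in turn. Afterwards all these leaves are clean.
* **Wipe a b-star hung at v.** Guard v throughout. Shoot the centre for one round, and then strip it. This cleans the star in b + 1 rounds.

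While stepping or stripping, we can guard one further vertex.

**Stage 1.** Wipe the stars at p_L. Step to p_{L−1} and wipe its teeth.

**Stage 2.** Guard p_{L−1}. Shoot its neighbour on Q for one round, and then step from that neighbour along Q to x. Now T_L, T_{L−1} and Q are clean.

**Stage 3.** Step down the spine from p_{L−1} to p_2, wiping the teeth at each vertex reached. This takes fewer than L(1 + 4(M+1)) = Λ rounds. Hence the contamination returning along Q does not reach p_{L−1}.

**Stage 4.** Guard p_2. Step along Q from p_{L−1} to x, strip x, and step to u. Now all dirty vertices lie in T_0, T_1, Y or the jobs.

**Stage 5.** Guard u throughout. Say that *the front is at most i* if all dirty vertices outside J lie in T_0 ∪ … ∪ T_i. For j = 1, …, m, start with the front at most (j−1)d + 1 and do the following.

* Wipe the jobs in the j-th group of the partition. This takes β rounds, so afterwards the front is at most (j−1)d + 1 + β = jd + g + 1.
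* If j < m, step down the spine from p_{jd+g+2} to p_{jd+2}. This is possible because there are no teeth in G_j. The front is now at most jd + 1.

At the end, all jobs are clean and the front is at most md + g + 1 = L − 2. In particular, p_{L−1} and Q have stayed clean.

**Stage 6.** Guard p_{L−1}, step from u to y, and strip y.

**Stage 7.** Step down the spine from p_{L−1} to p_0, wiping the stars at each vertex reached.

This clears T. ∎

## 4. Counting lemmas

In this section and the next, fix a schedule with at most three shots per round. For a subtree U, let sh_U(s, t) be the number of shots at vertices and edges of U in rounds s+1, …, t.

**Lemma 3 (flooding).** Consider a process on a tree containing the subtree U. Suppose that at each of the times s, …, t−1, the tree U contains a dirty vertex and U° contains a clean vertex. Then

sh_U(s, t) ≥ t − s − |U°|.

*Proof.* Let D_i be the set of dirty vertices of U° at time i, and fix s ≤ i < t. Take a path in U from a dirty vertex to a clean vertex of U°. Let w be the last dirty vertex on it, and z the next vertex. Then z is clean and belongs to U°.

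Root U at z, and put e_z = zw. Each v ∈ D_i has a child; let e_v join v to one of its children. The pairs {v, e_v}, for v ∈ D_i ∪ {z}, are pairwise disjoint. If neither member of such a pair is shot in round i+1, then v is dirty at time i+1. Therefore

|D_{i+1}| ≥ |D_i| + 1 − sh_U(i, i+1).

Sum over i, and use |D_t| − |D_s| ≤ |U°|. ∎

A *leaf shot* in a star is a shot at one of its leaves or edges.

**Lemma 4 (stars).** Let S be a star with centre c and b ≥ 7 leaves. Suppose that (S, {c}, s) dies at time t. Then there are times s < s′ < t′ ≤ t such that c is shot in each of the rounds s′+1, …, t′, and these rounds contain at least b − 6 leaf shots in S.

*Proof.* Let s′ − 1 be the last time when c is dirty. At least b − 3 ≥ 4 leaves are dirty at time s′. Let t′ be the first later time when at most three leaves are dirty.

Before each of the rounds s′+1, …, t′ there are at least four dirty leaves, and one of their edges is not shot. Since c is clean after the round, c is shot. A dirty leaf stays dirty unless it or its edge is shot, so these rounds contain at least (b − 3) − 3 leaf shots. ∎

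A subtree P with root ρ ∈ P° is **(λ, μ)-heavy** if, whenever a process (P, {ρ}, s) dies at time t, there are times s < s′ < t′ ≤ t with

sh_P(s′, t′) ≥ λ(t′ − s′) + μ.

By Lemma 4, a star with b ≥ 7 leaves, rooted at its centre, is (1, b − 6)-heavy.

**Lemma 5.** Let P consist of a root ρ with five H-stars hung at it, where H ≥ 7. Then P is (2, H − 11)-heavy.

*Proof.* Suppose that (P, {ρ}, s) dies at time t, and let τ be the last time when ρ is dirty. At least two star centres are dirty at time τ+1. For each of two such stars, consider the process on that star started from its centre at time τ+1. Both processes die by time t. Let S be the star whose process dies no later than the other.

Lemma 4 gives τ+1 < s′ < t′ ≤ t with sh_S(s′, t′) ≥ t′ − s′ + H − 6. At times s′, …, t′−1, the other star contains a dirty vertex and ρ is clean. As |(P − S)°| = 5, Lemma 3 gives sh_{P−S}(s′, t′) ≥ t′ − s′ − 5. Add the two bounds. ∎

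A *branch* of a tree U is a component of U − e for some edge e, rooted at its end of e. The next lemma says that the rest of a tree must be cleaned while one heavy branch holds a rabbit and the root of another stays clean.

**Lemma 6 (two heavy branches).** Let P_1 and P_2 be disjoint (λ, μ)-heavy branches of U, with roots ρ_1 and ρ_2. Consider a process on U that starts at time s with all of U° dirty, and has died by time t. Suppose that

sh_U(i, j) ≤ (λ+1)(j − i) + ℓ for all s ≤ i ≤ j ≤ t,

and that μ > ℓ + |U°|. Then, after possibly exchanging the indices 1 and 2, there are times s ≤ s* ≤ t* ≤ t such that:

1. all of (U − P_1)° is dirty at time s*;
2. all of U − P_2 is clean at time t*;
3. at every time in [s*, t*], the root ρ_1 is clean and P_2 contains a dirty vertex.

*Proof.* The assumptions imply, for r ∈ {1, 2} and s ≤ i ≤ j ≤ t, that

sh_{P_r}(i, j) ≥ λ(j − i) + μ ⟹ sh_{U−P_r}(i, j) < j − i − |U°|. (1)

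Let θ_r be the last time when P_r contains a dirty vertex, and choose the indices so that θ_1 ≤ θ_2. Let τ be the last time when ρ_1 is dirty. The process (P_1, {ρ_1}, τ) dies by time θ_1 + 1. By heaviness, (1) applies with r = 1 to some times τ < i < j ≤ θ_1 + 1.

Take a rabbit that is alive in P_2 at time θ_2. Between times τ+1 and θ_2 it never visits ρ_1, so it is outside P_1 throughout this period. Thus U − P_1 contains a dirty vertex at all times i, …, j−1. By (1) and Lemma 3, all of (U − P_1)° is dirty at some time s* ∈ [i, j−1]. In particular, ρ_2 is dirty at time s*.

Let t′ ≤ t be the time when (P_2, {ρ_2}, s*) dies. By heaviness, (1) applies with r = 2 to some times s* < i′ < j′ ≤ t′. The vertex ρ_1 ∈ (U − P_2)° is clean from time s* on, because s* > τ. By (1) and Lemma 3, the tree U − P_2 has no dirty vertex at some time t* ∈ [i′, j′−1]. Since t* < t′, the third assertion holds too. ∎

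## 5. Proof of (N)

Suppose that the schedule clears T. "Dirty" refers to the global process unless we say otherwise.

### Step 1. The spine costs one shot per round

Apply Lemma 6 to T with the branches T_0 and T_L. Take λ = 2, ℓ = 0 and μ = H − 11 > |T°|, as Lemma 5 permits. We obtain a time interval [s_1, t_1]. All of J° is dirty at time s_1, and J is clean at time t_1.

The path Q plays no further role, and the arrangement of stars along the spine is symmetric. After reversing the numbering of the spine if necessary, we may therefore assume:

throughout [s_1, t_1], the vertex p_L is clean and T_0 contains a dirty vertex. (2)

Let Z be the union of the spine, T_0 and T_L. Then |Z°| = L + 11, so Lemma 3 gives

sh_Z(s, t) ≥ t − s − (L + 11) for s_1 ≤ s ≤ t ≤ t_1. (3)

### Step 2. The tree J costs a second shot per round

The trees J and Z are disjoint. By (3), we have sh_J(s, t) ≤ 2(t − s) + L + 11 within [s_1, t_1]. The process (J, J°, s_1) dies by time t_1.

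Apply Lemma 6 to this process with the branches X and Y. Take λ = 1, ℓ = L + 11 and μ = M − 6. This is allowed because |J°| = n + 3 and M − 6 = L + n + 15. We obtain an interval [s_2, t_2] ⊆ [s_1, t_1]. Writing c_i for the centre of S_i, the first two assertions of the lemma show that

every process (S_i, {c_i}, s_2) dies by time t_2. (4)

Let Γ be the subtree formed by X, u and Y, so that Γ° = {x, u, y}. The third assertion and Lemma 3 give

sh_Γ(s, t) ≥ t − s − 3 for s_2 ≤ s ≤ t ≤ t_2. (5)

### Step 3. The ratchet

**Claim A.** Let i < L lie outside the gaps. If p_i is dirty at a time s ∈ [s_2, t_2], then T_i contains a dirty vertex at every time in [s, t_2].

*Proof.* For i = 0 this follows from (2), and for s = t_2 it is trivial. Otherwise, one of the four teeth at p_i, say S, has its centre c dirty at time s+1.

Suppose that (S, {c}, s+1) dies by time t_2. Lemma 4 gives an interval of q rounds within [s_2, t_2] that contains at least q + M − 6 shots in S. The trees S, Z and Γ are pairwise disjoint. By (3) and (5), these q rounds contain at least

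(q + M − 6) + (q − L − 11) + (q − 3) = 3q + n + 1

shots. This is a contradiction. ∎

### Step 4. The jobs are done one at a time

**Claim B.** The items can be renumbered so that there are times

s_2 ≤ α_1 < ω_1 ≤ α_2 < ω_2 ≤ … ≤ α_n < ω_n ≤ t_2

with sh_{S_j}(α_j, ω_j) ≥ ω_j − α_j + a_j − 10 for every j.

*Proof.* By (4) and Lemma 4, each job S_j has an interval I_j of rounds within [s_2, t_2] in which its centre is always shot, and in which it receives at least a_j − 7 leaf shots.

Suppose that two of these intervals share q rounds. Those rounds contain 2q shots at the two centres and, by (5), at least q − 3 shots in Γ. So they contain at most three leaf shots in jobs.

Since a_j − 7 > 3, none of the intervals contains another. We can therefore number them so that both their left ends and their right ends increase. For j > 1, replace I_j by I_j ∖ I_{j−1}, using the original intervals on the right. The new intervals are disjoint and in order, and each has lost at most three leaf shots. ∎

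### Step 5. Each job advances the contamination

In this numbering, put f_0 = 0. For j = 1, …, n define

r_j = f_{j−1} + a_j − 20,

f_j = the largest integer ≤ r_j that lies in no gap.

Note that f_{j−1} ≤ f_j.

**Claim C.** We have r_j < L for all j.

*Proof.* We use induction on j. Write f = f_{j−1}, and assume that f < L and that T_f contains a dirty vertex throughout [α_j, t_2]. For j = 1 this holds by (2).

Put r = min(r_j, L). Let U consist of T_f, the path p_f … p_r, and one further edge at p_r. This edge is p_r p_{r+1} if r < L, and an edge to a star centre if r = L. Then U° consists of p_f, …, p_r and at most five star centres. Hence

|U°| ≤ (r − f + 1) + 5 ≤ a_j − 14.

Let q = ω_j − α_j. The trees U, Γ and S_j are pairwise disjoint, so (5) and Claim B give

sh_U(α_j, ω_j) ≤ 3q − (q − 3) − (q + a_j − 10) = q − a_j + 13 < q − |U°|.

By Lemma 3, all of U° is dirty at some time in [α_j, ω_j − 1]. By (2) we have r ≠ L, so r_j = r < L.

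The vertex p_{f_j} belongs to U°, so it is dirty at that time. By Claim A, T_{f_j} contains a dirty vertex throughout [ω_j, t_2]. This gives the induction hypothesis for j+1. ∎

### Step 6. Extracting the partition

If r_j lies in no gap, then f_j = r_j. If r_j ∈ G_i, then f_j = id + 1 and 1 ≤ r_j − f_j ≤ g.

Since a_{j+1} − 20 > g, we have r_{j+1} > f_j + g. Thus the r_j increase, and each gap contains at most one of them. Define γ_i = r_j − f_j if r_j ∈ G_i, and γ_i = 0 if G_i contains none of the r_j. By Claim C,

mβ − 20n − Σ_{i<m} γ_i = f_n ≤ L − 1 = mβ − (m−1)g + 2.

Therefore

Σ_{i<m} (g − γ_i) ≤ 20n + 2 < g. (6)

All terms in (6) are nonnegative, so every γ_i is positive.

Fix i < m, and let j satisfy r_j ∈ G_i. Then

id + 1 = f_j = (a_1 + … + a_j) − 20j − (γ_1 + … + γ_i).

Using d = β − g, this rearranges to

(a_1 + … + a_j) − iβ = (1 + 20j) − Σ_{l≤i} (g − γ_l).

Both terms on the right lie in [0, g), while the left side is a multiple of 2g. So the left side is zero, which means that w_1 + … + w_j = iB.

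Thus each of B, 2B, …, mB is a prefix sum of the renumbered items. Cutting at these prefixes gives the required partition. This completes the proof of Proposition 2. ∎

## 6. Proof of Theorem 1

Let G be a tree with at least two vertices, properly coloured black and white. In the *two-colour game*, the rabbit starts on any black vertex. In round t it moves to a white neighbour, and then to a black neighbour of that vertex. It is killed on entering a vertex of W_t.

Call G *(a, b)-clearable* if some schedule with at most a black and at most b white shots per round kills every rabbit within finitely many rounds. Let κ(G) be the least total number of shots per round that suffices. Passing to a subtree cannot increase κ.

For a tree F, let F* be obtained by subdividing every edge once, with the original vertices black. The two-colour game on F* is exactly the mixed game on F. In particular,

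in(F) ≥ κ(F*). (7)

The next lemma is the parity argument of [1, Lemma 1].

**Lemma 7.** If G is (k, k)-clearable, then h(G) ≤ k. If h(G) ≤ k, then κ(G) ≤ 2k.

*Proof.* Given a (k, k)-schedule, the hunters play each round as two rounds: first the white shots, then the black shots. This kills every rabbit that is on a black vertex at time 0. They then wait one round, after which any remaining rabbit is on a black vertex, and repeat the sequence.

Conversely, merging rounds 2t−1 and 2t of a winning strategy for k hunters gives a clearing schedule with at most 2k shots per round. ∎

The last lemma lets us use up one shot of either colour.

**Lemma 8 (padding).** Let G have ν vertices, let v ∈ V(G), and let K ≥ 1. Form G⁺ from 2K(ν+2) disjoint copies of G by joining a new vertex z to every copy of v. Give z the colour opposite to that of v.

1. If G is (a, b)-clearable, then G⁺ is (a+1, b)-clearable when z is black, and (a, b+1)-clearable when z is white.
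2. If κ(G) ≥ K, then κ(G⁺) ≥ K + 1.

*Proof.* For the first assertion, shoot z in every round. From the second round on, clear the copies one after another.

For the second, suppose that a schedule with at most K shots per round clears G⁺. Call a copy *full* at a given time if all its black vertices are possible rabbit positions. A copy that contains a rabbit, and then receives no shots for ν rounds, becomes full.

Let τ be the last round in which some rabbit enters z alive, with τ = 0 if there is none. Put s = τ + ν + 1. Let 𝓕 be the set of copies that receive no shots in rounds τ, …, s. Then |𝓕| ≥ K(ν+2). Every member of 𝓕 contains a rabbit at all times τ+1, …, s, and is full at time s.

Let t > s be the first time when some C ∈ 𝓕 contains no rabbit. Consider a round i with s < i ≤ t. Since |𝓕| > K(ν+1), some member of 𝓕 receives no shots in rounds i−ν, …, i. It contains a rabbit at time i−ν−1 ≥ τ+1, so it is full at time i−1. A rabbit from this copy can enter z alive in round i unless z is shot. As i > τ, the vertex z is shot.

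Thus rounds s+1, …, t clear the full copy C using at most K−1 shots in C per round. This contradicts κ(G) ≥ K. ∎

**Proof of (a).** Let T be the tree from Proposition 2. For a yes-instance, T* is (2, 1)-clearable. For a no-instance, κ(T*) ≥ 4.

Starting from T*, apply Lemma 8 successively with K = 4, 5, …, 2k. Of these 2k − 3 applications, let k − 2 have a black new vertex and k − 1 a white one. Call the resulting tree G.

For a yes-instance, G is (k, k)-clearable. For a no-instance, κ(G) ≥ 2k + 1. By Lemma 7, h(G) ≤ k if and only if the partition exists. For fixed k the construction takes polynomial time.

**Proof of (b).** We construct trees F_k such that in(F_k) ≤ k for a yes-instance, and κ(F_k*) ≥ k + 1 for a no-instance. By (7), this suffices.

Take F_3 = T. Given F_k, attach a new white leaf v to a black vertex of F_k*, and apply Lemma 8 at v with K = k + 1. The result is F_{k+1}*, where F_{k+1} consists of copies of F_k, each joined by one edge to a new vertex z.

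For a no-instance, κ(F_{k+1}*) ≥ k + 2. For a yes-instance, guarding z and clearing the copies in turn shows that in(F_{k+1}) ≤ k + 1. Again the construction is polynomial for fixed k.

**Pathwidth.** If deleting a path from a tree leaves components of pathwidth at most p, then the tree has pathwidth at most p + 1.

Delete the spine from T, and then delete the path that runs along the rest of Q through x and u to y. Only stars and isolated vertices remain, so T has pathwidth at most 3. The corresponding deletions in T* leave components of pathwidth at most 2, so T* has pathwidth at most 4. The single application of Lemma 8 needed for two hunters adds at most one. ∎

## 7. Remaining questions

Both problems lie in PSPACE [5]. We do not claim that their restrictions to trees, or to fixed k, lie in NP; this remains open. Our trees have vertices of large degree, so the complexity on trees of bounded degree also remains open.
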